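\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
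\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\lc}{\mathrm{lc}}

\begin{document}

\title[Vanishing and injectivity for semi-log canonical $\mathbf{Q}$-schemes]{Relative vanishing and injectivity theorems\\ for semi-log canonical $\mathbf{Q}$-schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F17; Secondary 14B05, 14E30, 13F40, 32S35}
\keywords{injectivity theorems, semi-log canonical pairs, non-excellent schemes, mixed Hodge modules}

\begin{abstract}
We prove Koll\'ar's injectivity, torsion-freeness, and vanishing theorems, and the Esnault--Viehweg injectivity theorem, for Weil divisors on semi-log canonical pairs that are proper over a Noetherian $\mathbf{Q}$-scheme with a dualizing complex. The base need not be excellent. We also prove Kawamata--Viehweg vanishing for these pairs when a log resolution exists or the twist is semi-ample. This extends Murayama's theorem for Cartier divisors on klt pairs. Over an excellent base, we obtain an injectivity theorem with no restriction on discrepancies.
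\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Koll\'ar's injectivity theorem \cite[Theorem 2.2]{Kol86} concerns a semi-ample invertible sheaf $\sL$ on a smooth complex projective variety $X$. It states that multiplication by a nonzero section of a power of $\sL$ is injective on $H^i(X,\omega_X\otimes\sL)$. Together with Kawamata--Viehweg vanishing, it is one of the main tools for lifting sections in birational geometry.

Murayama \cite[Theorem A]{Mur21} extended both theorems to proper morphisms of Noetherian $\QQ$-schemes with dualizing complexes. His result applies to Cartier divisors on klt pairs. Unless the pair has simple normal crossings, it requires a locally excellent base.

Both the klt hypothesis and the excellence hypothesis come from passing to a log resolution. Excellence provides the resolution, and the klt condition ensures that cohomology does not change on the way up. For a log canonical pair, the adjoint sheaf on a resolution has higher direct images. Injectivity for normal crossings pairs therefore does not formally descend to the singular pair.\medskip

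Our main theorem removes both hypotheses from the injectivity theorem. We count the generic points of $X$ among the log canonical centers of a pair $(X,\Delta)$. A divisor is \textsl{$f$-log big} if, for the closure $V$ of each center, it is big on the generic fiber of $V\to f(V)$. As in the definition of pseudo-rationality \cite{LT81}, the term \textsl{semi-log canonical} includes the condition that the completed local rings are reduced. This condition is automatic for reduced schemes that are regular or locally excellent. In general it ensures that there are enough divisors over $X$ on which to test discrepancies.

\begin{alphthm}\label{thm:A}
Let $f\colon X\to Y$ be a proper morphism of Noetherian $\QQ$-schemes, where $Y$ has a dualizing complex. Let $(X,\Delta)$ be a semi-log canonical pair, and let $N$ be a Weil divisor with $N\sim_\QQ K_X+\Delta+M$ for a $\QQ$-Cartier divisor $M$.
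\begin{enumerate}[label=$(\roman*)$]
\item Assume that $M$ is $f$-nef and $f$-log big. Assume also that $(X,\Delta)$ has a log resolution over each local ring of $Y$, or that $M$ is $f$-semi-ample. Then
\[
R^if_*\cO_X(N)=0\qquad\text{for all } i>0.
\]
\item Assume that $M$ is $f$-semi-ample. Let $D$ be an effective Weil divisor such that either
\begin{enumerate}[label=$(\alph*)$]
\item $D\le H$ for an effective Cartier divisor $H\sim nM$, $n>0$, that contains no log canonical center, or
\item $\Supp D\subseteq\Supp\Delta$.
\end{enumerate}
Then
\[
R^if_*\cO_X(N)\longrightarrow R^if_*\cO_X(N+D)
\]
is injective for all $i$.
\item If $M$ is $f$-semi-ample, then every associated point of $R^if_*\cO_X(N)$ is the image of a log canonical center.
\item Let $f=g\circ h$ with $h\colon X\to Z$ and $g\colon Z\to Y$ proper. If $M-h^*L$ is $f$-semi-ample for a $g$-ample $\QQ$-Cartier divisor $L$, then $R^pg_*R^qh_*\cO_X(N)=0$ for all $p>0$ and all $q$.
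\end{enumerate}
\end{alphthm}

Log resolutions exist over each local ring of $Y$ if $Y$ is locally excellent \cite{Tem18} or if the pair has simple normal crossings. Thus \cite[Theorem A]{Mur21} is a special case of $(i)$ and $(ii)(a)$. The divisor $D$ in $(ii)$ need not be $\QQ$-Cartier. One case is left open: we do not know whether $(i)$ holds when $M$ is not semi-ample and no log resolution exists.

The closest earlier work is \cite{Mur24}, where Murayama proves the analogues of $(ii)$--$(iv)$ for invertible sheaves on generalized normal crossings pairs, locally projective over a locally quasi-excellent base. His results also cover stacks and analytic spaces, which we do not treat. For projective morphisms of complex varieties, $(i)$ is due to Fujino \cite{Fuj14}. The question whether $(ii)(b)$ holds on singular log canonical varieties goes back to Ambro and Fujino \cite{Amb14,Fuj17}. For injectivity theorems in the complex setting, see also \cite{CCM23} and the recent preprint \cite{Inj26}. We claim no priority for log canonical pairs over $\CC$.\medskip

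We deduce Theorem \ref{thm:A} from a statement in which $K_X+\Delta$ need not be $\QQ$-Cartier. An \textsl{adjoint sheaf of type $(\Delta,M)$} is a divisorial sheaf $\sN$ with an isomorphism $\sN^{[r]}\simeq\omega_X^{[r]}(r\Delta)\otimes\cO_X(rM)$. Its sections are locally $r$-th roots of pluricanonical forms. Those with at most logarithmic poles along every divisor over $X$ form a subsheaf $\sN^{\lc}$. If $X$ has reduced completions and $\sN^{\lc}=\sN$, we call $\sN$ \textsl{log canonical}; see Definition \ref{def:adjoint}.

\begin{alphthm}\label{thm:B}
Let $f$ be as in Theorem \ref{thm:A} with $X$ demi-normal, and let $\sN$ be a log canonical adjoint sheaf of type $(\Delta,M)$. Then $(ii)$, $(iii)$, and $(iv)$ hold for $\sN$ and its centers. Moreover, if $M$ is $f$-nef and $f$-log big, and either $Y$ is locally excellent or $M$ is $f$-semi-ample, then $R^if_*\sN=0$ for all $i>0$.
\end{alphthm}

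Over an excellent base, we need no bound on the singularities.

\begin{alphthm}\label{thm:C}
Let $X\xrightarrow{h}Z\xrightarrow{g}Y$ be proper morphisms, where $Y$ is an excellent Noetherian $\QQ$-scheme with a dualizing complex and $X$ is demi-normal. Let $\sN$ be an adjoint sheaf of type $(\Delta,M)$ with $M$ semi-ample over $Y$. For every effective Weil divisor $D$ supported in $\Supp\Delta$, the maps
\[
R^pg_*R^qh_*\sN^{\lc}\longrightarrow R^pg_*R^qh_*\bigl(\sN(D)\bigr)
\]
are injective for all $p$ and $q$.
\end{alphthm}

\subsection*{Outline of proof}
The results of \cite{Mur21,Mur24} are not used. The proof has four parts.
\begin{enumerate}[label=(\Roman*)]
\item We describe $\sN^\lc$ as the kernel of a gluing map between direct images from regular schemes (Lemma \ref{lem:present}).
\item Over $\CC$, such a kernel is the lowest Hodge piece of a mixed Hodge module on $X$ itself. Injectivity then follows from Saito's strictness theorem (Proposition \ref{prop:complex}).
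\item The regular schemes in (I) are limits of smooth varieties, compatibly with their canonical sheaves. Injectivity passes to the limit (Theorem \ref{thm:glue}).
\item Completing a non-excellent base preserves log canonicity, and creates no new centers in the closed fiber (Proposition \ref{prop:complete}). This proves $(iii)$. New centers can appear elsewhere, possibly inside $D$, so we derive $(ii)(a)$ from $(iii)$ on the total space of a line bundle over $X$.
\end{enumerate}

Deriving injectivity from strictness of a Hodge filtration is the method of Esnault and Viehweg \cite{EV92}. For lowest Hodge pieces of Hodge modules, see \cite{Sai91b,FFS14,Wu17}. Reduction to varieties by a limit argument is the strategy of \cite{Mur21}, following Panin's use of N\'eron--Popescu desingularization \cite{Pan03}. Lyu \cite[Theorem 10.1.1]{Lyu26} makes a related reduction over valuation rings.

\subsection*{Applications}
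In \S\ref{sect:apps}, we lift cohomology classes of every degree from the non-log canonical locus. We also show that the cohomology of adjoint divisors has constant dimension in one-parameter semi-log canonical families.

\subsection*{Notation}
Schemes are Noetherian and defined over $\QQ$. Since our theorems are local on the base, we may take all schemes to be separated. Dualizing complexes are transported by exceptional pullback. We write snc for simple normal crossings. A \textsl{stratum} of an snc divisor on $W$ is a component of an intersection of its components; the empty intersection is $W$. We set $\sF(*D)=\varinjlim_m\sF(m\Supp D)$.

\section{Preliminaries}

In \S\S\ref{sub:div}--\ref{sub:adj}, $X$ is a reduced $S_2$ scheme with a dualizing complex. It is universally catenary and locally equidimensional, and it has a canonical sheaf $\omega_X$.

\subsection{Divisors over a scheme}\label{sub:div}
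A \textsl{divisor $E$ over $X$} is a discrete valuation ring $\cO_E$, essentially of finite type over $X$, whose fraction field is the residue field of a generic point $\eta\in X$. The dualizing complex gives an $\cO_E$-lattice in $\omega_{X,\eta}$, so $\ord_E$ is defined on $\omega_{X,\eta}^{\otimes r}$.

\begin{lemma}\label{lem:rees}
Let $(O,\fn)$ be a local ring of $X$ of dimension $n\ge1$ with reduced completion. Let $v$ be a valuation of the residue field at a minimal prime of $O$, centered at $\fn$. Then $v$ is a divisor over $X$ if and only if $\trdeg(\kappa(v)/\kappa(\fn))\ge n-1$. In this case, its valuation ring is a local ring of the normalized blowup of an $\fn$-primary ideal.
\end{lemma}

\begin{proof}
Necessity is the dimension formula. Conversely, $v$ is discrete by Abhyankar's inequality. Choose $b_0,\ldots,b_{n-1}\in\fn$ of the same finite value such that the residues of the $b_i/b_0$, $i>0$, are algebraically independent. Put $J=(b_0,\ldots,b_{n-1})+\fn^m$, where $v(\fn^m)\ge v(b_0)$. The normalized blowup of $J$ is of finite type by Rees's theorem \cite{Ree61}. The center of $v$ on it has transcendence degree at least $n-1$ over $\kappa(\fn)$, and hence has codimension one.
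\end{proof}

\subsection{Adjoint sheaves}\label{sub:adj}
A reduced one-dimensional local ring $(O,\fn)$ is a \textsl{node} if its normalization $\bar O$ has conductor $\fn$ and $\bar O/\fn$ is \'etale of degree two over $O/\fn$. The scheme $X$ is \textsl{demi-normal} if it is regular or nodal at every point of codimension one. As in \cite[Chapter 5]{Kol13}, Weil divisors on such a scheme are required to contain no node. A \textsl{divisorial sheaf} is a reflexive coherent sheaf that is invertible in codimension at most one. Brackets denote reflexive powers.

A pair $(X,\Delta)$ with $\Delta\ge0$ is \textsl{semi-log canonical} if $X$ is demi-normal with reduced completed local rings, $K_X+\Delta$ is $\QQ$-Cartier, and the log discrepancy $A_{X,\Delta}(E)$ is nonnegative for every divisor $E$ over $X$.

\begin{definition}\label{def:adjoint}
Let $X$ be demi-normal, and let $\Delta$ be a $\QQ$-divisor with coefficients in $[0,1]$. An \textsl{adjoint sheaf of type $(\Delta,M)$} is a divisorial sheaf $\sN$ with an isomorphism
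\begin{equation}\label{eq:adj}
\sN^{[r]}\simeq\omega_X^{[r]}(r\Delta)\otimes\sM,
\end{equation}
where $\sM$ is invertible and $M=\frac1r[\sM]\in\operatorname{Pic}(X)_\QQ$. We freely replace \eqref{eq:adj} by its powers, and we always take $r$ even.

Let $E$ be a divisor over $X$ with center $x$, and trivialize $\sM$ at $x$. For $\sigma\in\sN_x$, put
\[
a_E(\sigma)=1+\tfrac1r\ord_E(\sigma^r),\qquad a_E(\sN)=\min_{\sigma\in\sN_x}a_E(\sigma).
\]
The subsheaf $\sN^\lc$ consists of the local sections $\sigma$ with $a_E(\sigma)\ge0$ for all $E$ centered in their domain. We call $\sN$ \textsl{log canonical} if $\sN^\lc=\sN$ and the completed local rings of $X$ are reduced. Its \textsl{centers} are then the generic points of $X$ and the centers of the divisors $E$ with $a_E(\sN)=0$.
\end{definition}

If $K_X+\Delta$ is $\QQ$-Cartier, then
\begin{equation}\label{eq:compare}
a_E(\sN)\ge A_{X,\Delta}(E).
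\end{equation}
Thus the sheaf $\cO_X(N)$ in Theorem \ref{thm:A} is log canonical, and its centers are among those of $(X,\Delta)$.

Suppose now that $X$ is excellent. By \cite[Theorem 1.1.6]{Tem18}, $\sN$ has a \textsl{resolution}. This is a proper birational morphism $\pi\colon W\to X$ such that $W$ is regular, $\sP=\pi^*\sN/\text{torsion}$ is invertible, and the $\QQ$-divisor $\Theta$ determined by \eqref{eq:adj} and
\begin{equation}\label{eq:theta}
\sP^{\otimes r}\simeq\omega_W^{\otimes r}(r\Theta)\otimes\pi^*\sM
\end{equation}
has snc support together with the exceptional divisors. We may include the preimage of a given closed subset in this snc divisor, on those components of $W$ not contained in that preimage. We have $a_E(\sN)=A_{W,\Theta}(E)$. Hence $\sN$ is log canonical exactly when all coefficients of $\Theta$ are at most one. Its centers are then the images of the generic points of the strata of $\Theta^{=1}$. In particular, there are finitely many.

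\begin{lemma}\label{lem:perturb}
Let $X$ be excellent and let $\sN$ be log canonical. Let $H$ be an effective Cartier divisor that contains no center of codimension one. For small rational $\epsilon>0$, write $\sN_\epsilon$ for $\sN$ viewed as an adjoint sheaf of type $(\Delta+\epsilon H,M-\epsilon H)$. Then $\sN/\sN_\epsilon^\lc$ is supported on the closure of the set of centers lying in $H$.
\end{lemma}

\begin{proof}
The nodes and the generic points of $\lfloor\Delta\rfloor$ are centers, so $\sN_\epsilon$ is an adjoint sheaf. Take a resolution whose snc divisor contains $\pi^{-1}(H)$. The perturbation replaces $\Theta$ by $\Theta+\epsilon\pi^*H$. For small $\epsilon$, a coefficient can exceed one only along a component of $\Theta^{=1}$ that maps into $H$.
\end{proof}

\subsection{Mixed Hodge modules}\label{sub:mhm}
Let $X$ be a reduced scheme of finite type over $\CC$. By a \textsl{Hodge module} we mean an algebraic mixed Hodge module with coefficients in $\QQ(\mu_r)\subseteq\CC$. Locally on $X$, a Hodge module $\sK$ has an underlying filtered right $\sD$-module on a smooth ambient variety. Its sections annihilated by the ideal of $X$ form a quasi-coherent $\cO_X$-module $\sK^\flat$, which does not depend on the embedding. We call $\sK$ \textsl{effective} if $F_{-1}\sK=0$. In that case $F_0\sK$ is a coherent subsheaf of $\sK^\flat$.

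We use the following results of Saito \cite[\S2 and \S5]{Sai88}, \cite[Theorem 2.14, \S3, and \S4]{Sai90}. For the formalism on singular spaces, see also \cite{Sai91a} and \cite[\S1]{Sai00}.
\begin{enumerate}[label=(H\arabic*)]
\item Hodge modules form an Abelian category whose morphisms are strict for $F$. Pure modules are semisimple. Every morphism $g$ has direct image functors $\cH^ig_+$, which preserve purity when $g$ is proper. For an affine immersion, $g_+$ is exact.
\item There are natural maps $R^ig_*\sK^\flat\to(\cH^ig_+\sK)^\flat$, compatible with composition. If $g$ is proper and $\sK$ is effective, then $\cH^ig_+\sK$ is effective, and these maps induce isomorphisms
\[
R^ig_*F_0\sK\overset{\sim}{\longrightarrow}F_0\cH^ig_+\sK.
\]
This is the strictness of the filtered direct image, read in the lowest degree.
\item Let $W$ be smooth, let $B$ be a $\QQ$-divisor with snc support and coefficients in $[0,1]$, and let $\sL$ be invertible with $\sL^{\otimes r}\simeq\omega_W^{\otimes r}(rB)$. On $W-\Supp B$, this isomorphism makes $\sL\otimes\omega_W^{-1}$ a flat line bundle with monodromy in $\mu_r$. There $\sL$ underlies a pure Hodge module, which we Tate twist so that $F_{-1}=0$ and $F_0=\sL$. Its direct image to $W$ is effective, with underlying sheaf $\sL(*B)$ and with $F_0=\sL$. It is pure on each component of $W$ if $\lfloor B\rfloor=0$.
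\end{enumerate}
In (H3), the sheaf $\sL\otimes\omega_W^{-1}(-\Supp B)$ is Deligne's extension with residues in $[0,1)$. The last assertion holds because the monodromy around each component of $B$ is then nontrivial.

\section{Injectivity theorems for gluing data on varieties}

The following data record how an adjoint sheaf is recovered from a resolution. We do not require $\pi$ to be birational.

\begin{setup}\label{setup}
Let $A$ be a regular $\QQ$-algebra, and let $X\xrightarrow{h}Z\xrightarrow{g}\Spec A$ be proper morphisms. For a regular scheme $V$ of finite type over $A$, let $\omega_V$ be the determinant of the cotangent complex $L_{V/A}$. Fix an invertible sheaf $\sM$ on $X$ and an even integer $r>0$. A \textsl{gluing datum} on $X$ consists of the following.
\begin{enumerate}[label=$(\alph*)$]
\item A proper morphism $\pi\colon W\to X$ with $W$ regular, a $\QQ$-divisor $B$ with snc support and coefficients in $[0,1]$, and an invertible sheaf $\sL$ with $\sL^{\otimes r}\simeq\omega_W^{\otimes r}(rB)\otimes\pi^*\sM$.
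\item A reduced divisor $E\le\lfloor B\rfloor$, an open subset $E^\circ\subseteq E$ in the regular locus of $\Supp B$, and an affine locally closed subscheme $c\colon C\hookrightarrow X$ such that $\pi$ induces a finite \'etale surjection $e\colon E^\circ\to C$. These may be empty.
\item An invertible sheaf $\sL_C$ with $\sL_C^{\otimes r}\simeq\omega_C^{\otimes r}\otimes c^*\sM$, and an isomorphism $e^*\sL_C\simeq\sL|_{E^\circ}$ whose $r$-th power is given by adjunction.
\end{enumerate}
Put $\Sigma=\Supp(B-E)$ and $\sQ=(e_*e^*\sL_C)/\sL_C$. Restriction to $E^\circ$ gives a map $\rho$, and we set
\[
\sG^*=\ker\bigl(\rho\colon\pi_*\sL(*\Sigma)\longrightarrow c_*\sQ\bigr),\qquad \sG=\sG^*\cap\pi_*\sL.
\]
Write $\lfloor B\rfloor=\sum_i T_i$ with each $T_i$ regular. For a set of indices $I$, put $T_I=\bigcap_{i\in I}T_i$ and $T^I=\sum_{i\notin I}T_i$. Define
\[
\sL_k=\sum_{|I|\le k}\sL(-T^I),\qquad \sG_k=\sG\cap\pi_*\sL_k,\qquad \sV_I=\sL(-T^I)|_{T_I}.
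\]
The $\sG_k$ form a finite filtration of $\sG$. Since $\sL_k/\sL_{k-1}=\bigoplus_{|I|=k}\sV_I$, there are injections
\begin{equation}\label{eq:gr}
\sG_k/\sG_{k-1}\lhook\joinrel\longrightarrow\bigoplus_{|I|=k}\pi_*\sV_I.
\end{equation}
\end{setup}

\begin{proposition}\label{prop:complex}
In Setup \ref{setup}, suppose that $A$ is a smooth $\CC$-algebra.
\begin{enumerate}[label=$(\roman*)$]
\item If $\sM$ is semi-ample, then $H^p(Z,R^qh_*\sG)\to H^p(Z,R^qh_*\sG^*)$ is injective for all $p$ and $q$.
\item For arbitrary $\sM$, the injections \eqref{eq:gr} split locally on $\Spec A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X$ and $Z$ are reduced. After trivializing the canonical sheaf of $\Spec A$, the $\omega_V$ are the usual canonical sheaves.\smallskip

\emph{The case $\sM=\cO_X$.} Let $\sK=\sL(*B)$ be the Hodge module in (H3). In the same way, $\sL|_{E^\circ}$ and $\sL_C$ are Hodge modules on $E^\circ$ and $C$. By condition $(c)$, the local system on $E^\circ$ is the pullback of the one on $C$. Hence $\sQ$ is a quotient Hodge module of $e_+(\sL|_{E^\circ})$.

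Let $W^\circ=W-(\Supp B-E^\circ)$. On $W^\circ$, the local system defining $\sK$ extends across $E^\circ$. The residue sequence therefore identifies $(\sK/\sL(-E))|_{W^\circ}$ with the direct image of $\sL|_{E^\circ}$. Writing $\iota\colon E^\circ\to W$ for the inclusion, which is affine, we obtain by adjunction a morphism of Hodge modules
\[
\sK\longrightarrow\iota_+(\sL|_{E^\circ}).
\]
On the subsheaf $\sL(*\Sigma)$, it is restriction to $E^\circ$. Apply $\cH^0\pi_+$, use $\pi\circ\iota=c\circ e$, and project to $\sQ$. This gives a morphism of Hodge modules
\[
\tilde\rho\colon\cH^0\pi_+\sK\longrightarrow c_+\sQ.
\]
Its composition with $\pi_*\sL(*\Sigma)\to(\cH^0\pi_+\sK)^\flat$ is $\rho$ followed by the injection $c_*\sQ\hookrightarrow(c_+\sQ)^\flat$.

Let $\sK'=\ker\tilde\rho$. By (H2) and (H3), $F_0\cH^0\pi_+\sK=\pi_*\sL$. Thus $\sK'$ is effective, and the inclusion of its lowest piece factors as
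\[
F_0\sK'=\sG\longrightarrow\sG^*\longrightarrow(\sK')^\flat.
\]
Now apply (H2) to $h$ and then to $g$. The composition
\[
R^pg_*R^qh_*\sG\longrightarrow R^pg_*R^qh_*\sG^*\longrightarrow\cH^pg_+\cH^qh_+\sK'
\]
is the inclusion of $F_0$. This proves $(i)$.

For $(ii)$, apply (H3) to $\sL(-T^I)$ and $B-T^I$ to get Hodge submodules of $\sK$. Let $\sK_k$ be their sum over $|I|\le k$. Strictness gives $F_0\sK_k=\sL_k$. Iterated residues identify $\sK_k/\sK_{k-1}$ with the direct sum, over $|I|=k$, of the modules that (H3) attaches to $\sV_I$ and the fractional part $\{B\}|_{T_I}$. These are pure, so $\cH^0\pi_+(\sK_k/\sK_{k-1})$ is semisimple. The image of
\[
\ker\bigl(\cH^0\pi_+\sK_k\to c_+\sQ\bigr)\longrightarrow\cH^0\pi_+(\sK_k/\sK_{k-1})
\]
is therefore a direct summand. On $F_0$, this morphism is $\sG_k\to\bigoplus\pi_*\sV_I$. Since $F_0$ is exact, \eqref{eq:gr} splits.\smallskip

\emph{The general case.} Consider the line bundle $u\colon X'=\Spec_X\bigoplus_{m\ge0}\sM^{\otimes m}\to X$. Put $W'=W\times_XX'$, and let $W_0\subseteq W'$ be the zero section. Both $\omega_{W'/W}$ and $\cO_{W'}(-W_0)$ are the pullback of $\sM$, so
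\begin{equation}\label{eq:cone}
(u^*\sL)^{\otimes r}\simeq\omega_{W'}^{\otimes r}\bigl(r\,u^*B+(r-1)W_0\bigr).
\end{equation}
We obtain a gluing datum on $X'$ with trivial $\sM$ and boundary $u^*B+(1-\frac1r)W_0$. For $E^\circ$ and $C$ we take their preimages with the zero section removed. The resulting sheaves $\sG$, $\sG_k$, and $\pi_*\sV_I$ are the pullbacks of those on $X$, and the new $\sG^*$ contains $u^*\sG^*$. Restricting a splitting on $X'$ to the zero section proves $(ii)$.

For $(i)$, choose $l$ sections generating a power of $\sM$. They define proper morphisms $X'\to Z\times\bA^l\to\bA^l_A$. The first case, applied to these, shows that
\[
\bigoplus_{m\ge0}H^p\bigl(Z,R^qh_*(\sG\otimes\sM^{\otimes m})\bigr)\longrightarrow\bigoplus_{m\ge0}H^p\bigl(Z,R^qh_*(\sG^*\otimes\sM^{\otimes m})\bigr)
\]
is injective. Take $m=0$.
\end{proof}

\section{Approximating gluing data}

\begin{theorem}\label{thm:glue}
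In Setup \ref{setup}, the following hold for every regular $\QQ$-algebra $A$.
\begin{enumerate}[label=$(\roman*)$]
\item If $\sM$ is semi-ample, then $H^p(Z,R^qh_*\sG)\to H^p(Z,R^qh_*\sG^*)$ is injective for all $p$ and $q$.
\item The maps $H^p(X,\sG_k/\sG_{k-1})\to\bigoplus_{|I|=k}H^p(X,\pi_*\sV_I)$ are injective for all $p$ and $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
For smooth $\QQ$-algebras, this follows from Proposition \ref{prop:complex} by base change to $\CC$. It follows for their localizations by spreading out.

In general we may assume that $A$ is local. By Popescu's theorem \cite{Pop86}, $A$ is a filtered colimit of smooth $\QQ$-algebras. After localizing these, we have $A=\varinjlim A_\lambda$ with $A_\lambda$ local and essentially smooth, and with all maps local. By \cite[\S8]{EGAIV}, the schemes, morphisms, invertible sheaves, and equations of the components of $B$ descend to some $A_\alpha$. We denote their base changes to $A_\lambda$ by a subscript. For large $\lambda$, the conditions proper, affine, finite \'etale, surjective, and semi-ample are preserved. It remains to treat regularity and canonical sheaves.

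Since $W$ and $A$ are regular, $W$ has a finite cover by open sets of the form
\[
\Spec A[z_1,\ldots,z_m]_b/(g_1,\ldots,g_d)
\]
on which the components of $B$ have equations $s_j$, with the following property. At every point $w$ of the chart, the $g_i$ and those $s_j$ that vanish at $w$ are linearly independent in the cotangent space of $\bA^m_A$. We may assume that these charts and equations descend to $A_\lambda$.

Let $w_\lambda$ be the image of $w$, and let $\fn_\lambda$ be the maximal ideal of $\bA^m_{A_\lambda}$ at $w_\lambda$. A linear relation modulo $\fn_\lambda^2$ among the descended elements, with some coefficient a unit, would pull back to such a relation at $w$. So these elements are part of a regular system of parameters at $w_\lambda$. Thus $W_\lambda$ is regular and $B_\lambda$ has snc support at $w_\lambda$. The closed fiber of $W$ surjects onto that of $W_\lambda$, and every point of $W_\lambda$ specializes into the closed fiber. Hence both properties hold on all of $W_\lambda$.

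The same presentations show that $L_{W_\lambda/A_\lambda}$ pulls back to $L_{W/A}$, and likewise for the components of $B$. By \'etale descent, $C_\lambda$ is regular and its cotangent complex pulls back to that of $C$. The canonical sheaves and adjunction isomorphisms over $A$ are therefore pulled back from $A_\lambda$. After increasing $\lambda$, the isomorphisms in Setup \ref{setup} and their compatibility descend as well. We obtain a compatible system of gluing data.

For an affine open $U_\alpha\subseteq X_\alpha$ with preimages $U_\lambda$ and $U$, we have
\[
\Gamma(U,\pi_*\sL)=\varinjlim_\lambda\Gamma(U_\lambda,\pi_{\lambda*}\sL_\lambda).
\]
The same holds for $\pi_*\sL(*\Sigma)$, $\pi_*\sL_k$, $\pi_*\sV_I$, and $c_*\sQ$. Filtered colimits are exact, so it also holds for $\sG$, $\sG^*$, and $\sG_k/\sG_{k-1}$. Computing with finite affine covers, we see that the maps in $(i)$ and $(ii)$ are colimits of the corresponding maps over the $A_\lambda$. Those maps are injective.
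\end{proof}

We now connect gluing data with adjoint sheaves.

\begin{lemma}\label{lem:present}
Let $X$ be demi-normal and proper over a complete regular local ring $A$, and let $\sN$ be an adjoint sheaf of type $(\Delta,M)$.
\begin{enumerate}[label=$(\roman*)$]
\item There is a gluing datum with $\sG=\sN^\lc$ and with $\sN(D)\subseteq\sG^*$ for all $D$ supported in $\Supp\Delta$.
\item If $\sN$ is log canonical, there is a gluing datum with $\sG=\sN$ such that the generic points of every $T_I$ map to centers of $\sN$.
\end{enumerate}
In both cases, $\sM$ is the sheaf in \eqref{eq:adj}.
\end{lemma}

\begin{proof}
Take a resolution $\pi\colon W\to X$ of $\sN$. By Chow's lemma, we may take $W$ projective over $A$. The canonical sheaves of Setup \ref{setup} agree with those given by duality. The adjunction isomorphisms agree up to sign \cite{Con00}, which is harmless since $r$ is even.

Let $E$ be the sum of the prime divisors lying over nodes. The non-exceptional part of $\Theta$ is $E+\pi_*^{-1}\Delta$. Let $C$ be a small affine dense open subset of the closure of the nodes, and let $E^\circ=E\cap\pi^{-1}(C)$. Then $e\colon E^\circ\to C$ is an \'etale double cover. Put $\sL_C=\sN|_C$, so that $e^*\sL_C=\sP|_{E^\circ}$. The residue of a generator of $\omega_X$ at a node is anti-invariant under the involution of $e$; see \cite[Proposition 5.8]{Kol13}. Its $r$-th power descends to $C$, which gives condition $(c)$ of Setup \ref{setup}.

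Let $G$ be an exceptional integral divisor such that $B=\Theta+G$ has coefficients in $[0,1]$, and set $\sL=\sP(G)$. This defines a gluing datum. A section of $\pi_*\sL$ belongs to $\sN$ at every regular point of codimension one. It belongs to $\sN$ at the nodes exactly when it is killed by $\rho$. Since $\sN$ is $S_2$, we get
\[
\sG=\sN\cap\pi_*\sL.
\]
As $(W,B)$ is log canonical, $\sG\subseteq\sN^\lc$.

For $(i)$, choose $G$ so that every exceptional prime divisor $P$ has coefficient in $(0,1]$ in $B$. If $\theta$ is the coefficient of $P$ in $\Theta$, its coefficient in $G$ is $1-\lceil\theta\rceil$. The inequality $a_P(\sigma)\ge0$ says that $\sigma$, as a section of $\sP$, has order at least $\lceil\theta\rceil-1$ along $P$. Hence $\sN^\lc\subseteq\pi_*\sL$, and $\sG=\sN^\lc$. The divisor $\Sigma$ contains all exceptional divisors and $\pi_*^{-1}\Delta$, and $D$ contains no node. Thus $\sN(D)\subseteq\sG^*$.

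For $(ii)$, give $P$ the coefficient $\max\{0,\lceil-\theta\rceil\}$ in $G$. Then $G\ge0$, so $\sG=\sN$. Moreover $\lfloor B\rfloor=\Theta^{=1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $Y$ is excellent, resolutions, and hence $\sN^\lc$, commute with base change to $\hat\cO_{Y,y}$. By Cohen's structure theorem, we may therefore assume that $X$ and $Z$ are proper over a complete regular local ring. By Lemma \ref{lem:present}$(i)$, the injective map of Theorem \ref{thm:glue}$(i)$ factors through the map in the statement.
\end{proof}

\section{Log canonical sheaves without excellence}

\subsection{Completion}

\begin{proposition}\label{prop:complete}
Let $R$ be a local ring with a dualizing complex, let $X$ be demi-normal and proper over $R$, and let $\sN$ be log canonical. Then $\hat X=X\otimes_R\hat R$ is demi-normal, and the pullback $\hat\sN$ is a log canonical adjoint sheaf of the pulled-back type. Every center of $\hat\sN$ in the closed fiber is a center of $\sN$.
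\end{proposition}

\begin{proof}
The morphism $\hat X\to X$ is flat with Gorenstein fibers, and the dualizing complex pulls back to a dualizing complex \cite[Chapter V]{Har66}. Hence $\hat X$ is $S_2$, the sheaves $\omega_{\hat X}$ and $\hat\sN$ are divisorial, and \eqref{eq:adj} pulls back. Along the closed fiber, $X$ and $\hat X$ have the same completed local rings, so $\hat X$ is reduced. This is enough to define the numbers $a_E(\hat\sN)$ and resolutions of $\hat\sN$.

Let $\hat E$ be a divisor over $\hat X$ whose center $x$ lies in the closed fiber. By Lemma \ref{lem:rees}, it appears on the normalized blowup of an $\fm_x$-primary ideal of $\cO_{\hat X,x}$. This ideal is extended from an ideal $J\subseteq\cO_{X,x}$. Let $V$ be the normalized blowup of $J$, which is of finite type by \cite{Ree61}. Its base change $V'$ to $\cO_{\hat X,x}$ is finite and birational over the blowup of $J\cO_{\hat X,x}$. So the center $w$ of $\hat E$ on $V'$ is a generic point of the closed fiber.

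The schemes $V$ and $V'$ have the same completion along their closed fibers. Thus $\cO_{V,w}\to\cO_{V',w}=\cO_{\hat E}$ is a map of discrete valuation rings that induces an isomorphism on completions. It is compatible with canonical modules. The divisor $E$ over $X$ given by $\cO_{V,w}$ therefore satisfies
\begin{equation}\label{eq:vertical}
a_{\hat E}(\hat\sN)=a_E(\sN)\ge0.
\end{equation}

Now take a resolution $(W,\Theta)$ of $\hat\sN$ whose snc divisor includes the closed fiber. Suppose that a prime divisor $P$ has coefficient $\theta>1$. By \eqref{eq:vertical}, $P$ does not lie in the closed fiber. By properness, it meets a component $P_0$ of the closed fiber, with coefficient $\theta_0$, say. The monomial valuation with weights $(m,1)$ at a generic point of $P\cap P_0$ has log discrepancy
\[
m(1-\theta)+(1-\theta_0).
\]
This is negative for $m\gg0$, contradicting \eqref{eq:vertical}. Hence all coefficients of $\Theta$ are at most one.

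Finally, let $(O,\fn)$ be a one-dimensional local ring of $\hat X$, with normalization $\bar O$ and conductor $\mathfrak c$. Since $O$ is Gorenstein, $\Theta$ restricts on $\bar O$ to the conductor divisor plus the pullback of $\Delta$. If $O$ is regular, the pullback of $\Delta$ has coefficient at most one there. Otherwise, $\mathfrak c$ is the Jacobson radical of $\bar O$, and the pullback of $\Delta$ is zero. In that case $\mathfrak c=\fn$, and the Gorenstein identity $\ell(\bar O/\mathfrak c)=2\,\ell(O/\mathfrak c)$ shows that $O$ is a node. So $\hat X$ is demi-normal and $\hat\sN$ is log canonical. The assertion on centers follows from \eqref{eq:vertical}, and is clear for generic points.
\end{proof}

\begin{remark}
Nodes can appear even if $X$ is klt. Nagata \cite[Appendix, Example 7]{Nag62} constructed a normal local ring with completion $\CC[[t,x,z]]/(z^2-x^2)$. This ring is Gorenstein, and it is regular away from the closed point. The divisors centered at the closed point have the same log discrepancies as those over a plane with a line as boundary, and these are positive. So the ring is klt, but its completion is not normal.
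\end{remark}

\subsection{Total spaces of line bundles}

\begin{lemma}\label{lem:cone}
Let $\sN$ be log canonical of type $(\Delta,M)$, and let $u\colon X'=\Spec_X\bigoplus_{m\ge0}\sM^{\otimes m}\to X$ have zero section $X_0$. Then $u^*\sN$ is log canonical of type $(u^*\Delta+(1-\frac1r)X_0,\,0)$. Each of its centers is the generic point of the fiber over a center of $\sN$.
\end{lemma}

\begin{proof}
The type is computed as in \eqref{eq:cone}. The completed local rings of $X'$ are completed local rings of the reduced excellent rings $\hat\cO_{X,x}[t]$, so they are reduced.

Let $E'$ be a divisor over $X'$ whose center lies over $x\in X$. If $x$ is a generic point, then $a_{E'}(u^*\sN)\ge1/r$. Otherwise, $\trdeg(\kappa(E')/\kappa(x))=\dim\cO_{X,x}$ by the dimension formula. Restricting the valuation to $X$ lowers this number by at most one. By Lemma \ref{lem:rees}, the restriction defines a divisor $E$ over $X$. Then $a_{E'}(u^*\sN)$ is the log discrepancy of $E'$ with respect to the snc sub-pair
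\[
\Bigl(\bA^1_{\cO_E},\ \bigl(1-a_E(\sN)\bigr)\bA^1_{\kappa(E)}+\bigl(1-\tfrac1r\bigr)\{t=0\}\Bigr).
\]
It is nonnegative, and it vanishes only if $a_E(\sN)=0$ and $E'=\bA^1_{\kappa(E)}$.
\end{proof}

\section{Relative vanishing and injectivity theorems for semi-log canonical pairs}

\subsection{Semi-ample twists}
We first prove all statements of Theorem \ref{thm:B} except for the one that assumes excellence. By \emph{completing at $y\in Y$}, we mean base change to $(R,\fm)=\hat\cO_{Y,y}$. All higher direct images commute with this flat base change. By Proposition \ref{prop:complete}, $\sN$ remains log canonical.

\begin{step}\label{step:ev}
Statement $(ii)(b)$.
\end{step}
Complete at any point and apply Theorem \ref{thm:C}.

\begin{step}\label{step:ass}
Statement $(iii)$.
\end{step}
Complete at a point $y$ that is not the image of a center. Then no center lies in the closed fiber. By prime avoidance, some $t\in\fm$ vanishes at no center. Put $H=\operatorname{div}(t)$. By Lemma \ref{lem:perturb}, $\sN_\epsilon$ is log canonical, and $M-\epsilon H\sim_\QQ M$. By Theorem \ref{thm:C} with $D=H$, multiplication by $t$ is injective on $H^i(X,\sN)$. So $y$ is not an associated point.

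\begin{step}
Statement $(ii)(a)$.
\end{step}
We may assume that $Y$ is affine. After enlarging $D$, we may assume that it is the divisor of a section $s$ of a power of $\sM$ that vanishes at no center. Let $u\colon X'\to X$ be as in Lemma \ref{lem:cone}. The section $s$, together with generators of a power of $\sM$, defines a proper morphism $X'\to Y\times\bA^l$. The coordinate $s$ vanishes at no center of $u^*\sN$. By Step \ref{step:ass}, it is a nonzerodivisor on
\[
H^i(X',u^*\sN)=\bigoplus_{m\ge0}H^i(X,\sN\otimes\sM^{\otimes m}).
\]
On the summand $m=0$, multiplication by $s$ is the map in the statement.

\begin{step}\label{step:kol}
Statement $(iv)$.
\end{step}
Complete at any point. Choose a section of a multiple $mL$ that vanishes at the image of no center, and let $H$ be the divisor of its pullback to $X$. For small $\epsilon$, the sheaf $\sN_\epsilon$ is log canonical and $M-\epsilon H$ is semi-ample. Theorem \ref{thm:C} gives injections
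\[
H^p(Z,R^qh_*\sN)\lhook\joinrel\longrightarrow H^p\bigl(Z,R^qh_*\sN\otimes\cO_Z(kmL)\bigr)
\]
for all $k\ge0$. For $p>0$ and $k\gg0$, the target is zero by Serre vanishing.

\begin{step}
Vanishing when $M$ is $f$-semi-ample and $f$-log big.
\end{step}
Assume that $Y$ is affine, and let $h\colon X\to\PP^l_Y$ be defined by a multiple of $M$. By Step \ref{step:kol} and the Leray spectral sequence, it suffices to show that $R^qh_*\sN=0$ for $q>0$. Bigness says that $h$ is generically finite on the closure of every center. Replacing $f$ by $h$, we may assume that every center is closed in its fiber.

Suppose that $R^qf_*\sN\ne0$ for some $q>0$, and complete at a generic point of its support. Passing to a connected component, we may assume that $X$ is connected and that $H^q(X,\sN)$ is nonzero of finite length. By Proposition \ref{prop:complete}, every center in the closed fiber is a closed point. In particular, the closed fiber contains no positive-dimensional component of $X$. If $\dim X\le1$, then $X$ is finite over $R$, which is impossible. Hence $\dim X\ge2$. Since $X$ is connected, locally equidimensional, and proper over $R$, all its closed points have codimension $\dim X$.

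Choose $t\in\fm$ that vanishes at no center outside the closed fiber. Lemma \ref{lem:perturb} applies to $H=\operatorname{div}(t)$ and shows that $\sN/\sN_\epsilon^\lc$ has finite support. Thus the first map in
\[
H^q(X,\sN_\epsilon^\lc)\longrightarrow H^q(X,\sN)\overset{t^k}{\longrightarrow}H^q(X,\sN)
\]
is surjective. The composition is injective for every $k$ by Theorem \ref{thm:C}, and it is zero for $k\gg0$. So $H^q(X,\sN)=0$, a contradiction.\qed

\subsection{Nef and log big twists}

\begin{proposition}\label{prop:nef}
Let $X$ be demi-normal and proper over a complete regular local ring $A$. Let $\sN$ be log canonical of type $(\Delta,M)$, where $M$ is nef on the closed fiber and log big over $A$. Then $H^i(X,\sN)=0$ for all $i>0$.
\end{proposition}

\begin{proof}
Take the gluing datum in Lemma \ref{lem:present}$(ii)$. By Theorem \ref{thm:glue}$(ii)$, it suffices to show that the sheaves $\pi_*\sV_I$ have no higher cohomology. Let $S$ be a component of $T_I$, and set $V=\pi(S)$, $\sV=\sV_I|_S$, and $\Gamma=\{B\}|_S$. Then $M|_V$ is big over $A$, and $\sV\sim_\QQ K_S+\Gamma+\pi^*M$.

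By Chow's lemma, there is a projective birational morphism $\mu\colon V'\to V$ with $V'$ integral and projective over $A$. By Kodaira's lemma, $\mu^*M\sim_\QQ L+G$ with $L$ ample and $G$ effective and $\QQ$-Cartier. After moving part of $L$ into $G$, we may assume that $V'-\Supp G$ is affine.

Choose a log resolution $\nu\colon S'\to S$ on which the induced map $\pi'\colon S'\to V'$ is a morphism. Write $K_{S'}+\Gamma'=\nu^*(K_S+\Gamma)$, and arrange that $\Supp\Gamma'\cup\Supp\pi'^*G$ is snc. The divisor $\lceil-\Gamma'\rceil$ is effective and exceptional, so $\sV'=\nu^*\sV(\lceil-\Gamma'\rceil)$ satisfies $\nu_*\sV'=\sV$. For small rational $\epsilon>0$, we have
\[
\sV'\sim_\QQ K_{S'}+\bigl(\{\Gamma'\}+\epsilon\,\pi'^*G\bigr)+\pi'^*\bigl((1-\epsilon)\mu^*M+\epsilon L\bigr).
\]
The boundary has coefficients in $[0,1)$. The divisor $(1-\epsilon)\mu^*M+\epsilon L$ is ample on the closed fiber, and hence is ample. This is a gluing datum on $V'$ with $E=\emptyset$.

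Put $\sF=\pi'_*\sV'$. For $i>0$, Theorem \ref{thm:glue}$(i)$ gives
\[
H^i(V',\sF)\lhook\joinrel\longrightarrow H^i\bigl(V',\sF(*G)\bigr)=0.
\]
The same argument works over each affine open subset of $V$, embedded in an affine space over $A$. It shows that $R^i\mu_*\sF=0$ for $i>0$. Therefore $H^i(V,\pi_*\sV)=H^i(V',\sF)=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By \eqref{eq:compare} and the five steps above, only vanishing for nef $M$ remains. We may assume that $Y=\Spec R$ is local. For Theorem \ref{thm:A}, let $\pi\colon W\to X$ be a log resolution and put $K_W+\Theta=\pi^*(K_X+\Delta)$. For Theorem \ref{thm:B}, let $(W,\Theta)$ be a resolution of $\sN$. In both cases, the coefficients of $\Theta$ are at most one, and the $r$-th powers of sections of $\sN$ lie in $\omega_W^{\otimes r}(r\Theta)\otimes\pi^*\sM$. Moreover, $M$ is big over $Y$ on the image of every stratum of $\Theta^{=1}$.

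After base change to $\hat R$, the scheme $W$ is still regular and $\Theta$ still has snc support, because this can be checked along the closed fiber. The centers of $\hat\sN$ therefore come from strata of the base change. By flatness, the image of such a stratum is a component of $V\otimes_R\hat R$, where $V$ is the image of a stratum of $\Theta^{=1}$. Its generic fiber over its image is a component of a field extension of the generic fiber of $V\to f(V)$. So $M$ is log big for $\hat\sN$. Propositions \ref{prop:complete} and \ref{prop:nef} complete the proof.
\end{proof}

\section{Applications}\label{sect:apps}

\subsection{Lifting from the non-log canonical locus}
If $X$ is normal and $\sN$ is invertible, then $\sN^\lc$ is $\sN$ multiplied by the maximal non-lc ideal of \cite{FST11}. The next result may be compared with Ambro's extension theorem for sections \cite{Amb14}.

\begin{corollary}
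In the setting of Theorem \ref{thm:C}, put $f=g\circ h$. Then $R^if_*\sN\to R^if_*(\sN/\sN^\lc)$ is surjective for every $i$.
\end{corollary}

\begin{proof}
Take $D=0$ in Theorem \ref{thm:C} and use the long exact sequence.
\end{proof}

\subsection{Cohomology in families}

\begin{corollary}
Let $X$ be flat and proper over a discrete valuation ring containing $\QQ$, with fibers $X_0$ and $X_\eta$. Suppose that $(X,\Delta+X_0)$ is semi-log canonical with $\Delta\ge0$, and that $N\sim_\QQ K_X+\Delta+M$ is a Weil divisor with $M$ semi-ample. Then
\[
h^i\bigl(X_0,\cO_X(N)|_{X_0}\bigr)=h^i\bigl(X_\eta,\cO_X(N)|_{X_\eta}\bigr)\qquad\text{for all } i.
\]
\end{corollary}

\begin{proof}
No log canonical center of $(X,\Delta)$ lies in $X_0$. By Theorem \ref{thm:A}$(iii)$, every $H^i(X,\cO_X(N))$ is torsion-free. These modules are thus free, and they commute with base change.
\end{proof}

\subsection{Schemes that are not $\QQ$-Gorenstein}
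Theorem \ref{thm:B} applies in two further situations. First, if $(X,\Delta')$ is semi-log canonical and $0\le\Delta\le\Delta'$, then every adjoint sheaf of type $(\Delta,M)$ is log canonical, because $\omega_X^{[r]}(r\Delta)\subseteq\omega_X^{[r]}(r\Delta')$.

Second, suppose that $X$ is locally pseudo-rational. Sections of $\omega_X$ are then regular along every divisor over $X$ \cite{LT81}. For any invertible sheaf $\sL$, the sheaf $\omega_X\otimes\sL$ is therefore log canonical, and its only centers are the generic points. Thus Theorem \ref{thm:B} also contains \cite[Theorem B]{Mur21}.

\end{document}
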